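\documentclass[a4paper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\K}{\mathbb{K}}
\newcommand{\QH}{\mathit{QH}}
\newcommand{\SH}{\mathit{SH}}
\newcommand{\HF}{\mathit{HF}}
\newcommand{\CF}{\mathit{CF}}
\newcommand{\CO}{\mathit{CO}}
\begin{document}
\title{\textbf{Disjoinable Lagrangians and characters of quantum cohomology}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Y.~Li's bound on the number of disjoinable Lagrangians in a monotone Lefschetz domain. Each Lagrangian yields a character of quantum cohomology, and hence a homology class. Classes coming from disjoint Lagrangians have intersection number zero, while semisimplicity forces each class to have non-zero self-intersection. Two of the original hypotheses turn out to be unnecessary.
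\end{abstract}

\section{Introduction}

\subsection{Motivations and related works}

A closed Lagrangian with non-zero Floer cohomology cannot be displaced from itself, but it may be displaceable from others of the same kind. One would like to bound the size of a pairwise disjoinable collection by an invariant of the ambient manifold. For closed monotone manifolds with semisimple quantum cohomology, such bounds go back to Entov-Polterovich (Theorem 1.25 of \cite{ep}) and Biran-Cornea \cite{bc}. Li \cite{li} found an analogue for open manifolds, in terms of symplectic cohomology.\bigskip

To state it, let $\K$ be the Novikov field in a variable $q$, with real exponents, over an algebraically closed field of characteristic zero. It is itself algebraically closed. Throughout, $M^{2n}$ is the completion of a stable filling $M^\mathrm{in}$ of a contact manifold $(V,\xi)$, see Section \ref{section:curves}. We assume that $M$ is connected and monotone, and write $c_1=c_1(M)$. The filling is a \textit{Lefschetz domain} when
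\begin{itemize}
\item[(i)] for some $1\leq j\leq n-1$, the group $H^{2j}(V;\mathbb{Q})$ vanishes and the quantum power $c_1^{\star j}$ lies in $H^{2j}(M;\K)$;
\item[(ii)] the algebra $\SH^\ast(M)$ is semisimple and is the localization $\QH^\ast(M)[c_1^{-1}]$.
\end{itemize}
By a \textit{Lagrangian} we always mean one which is closed, connected, monotone, oriented and equipped with a \textit{Spin} structure. We write $m_0(L)\in\K$ for the area-weighted count of Maslov index 2 discs through a generic point of $L$. Two Lagrangians are \textit{disjoinable} if Hamiltonian isotopies can make them disjoint.

\begin{theorem}[Li \cite{li}]\label{theorem:li}
Let $M^\mathrm{in}$ be a monotone Lefschetz domain, and let $L_1,\dots,L_r\subset M$ be pairwise disjoinable Lagrangians. Suppose that for every $i$ we have $m_0(L_i)\neq0$ and $\HF^\ast(L_i,L_i)\neq0$, and that a point of $L_i$ is a Floer cocycle. Then
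\begin{equation}r\leq\dim_\K\SH^0(M),\end{equation}
where $\SH^0(M)$ is the even part of symplectic cohomology.
\end{theorem}

Li's proof studies the open-closed map. Its image is shown to be a $\QH^\ast(M)$-submodule of one eigensummand, using the module structure on the Hochschild homology of the Fukaya category constructed by Ritter-Smith \cite{rs}. The image is non-zero by (i) and the cocycle hypothesis. Finally, the images for disjoint Lagrangians are orthogonal by the Cardy relation.

We know of no other proof of Theorem \ref{theorem:li}. For closed manifolds there are two further routes. One uses Hamiltonian spectral invariants and their duality \cite{ep,bc}. The other uses split-generation and the duality between open-closed and closed-open maps, see \cite{ns} and the recent work \cite{afooo}.

\subsection{New results}

Let $Q=\QH^\mathrm{even}(M)$. This is a finite dimensional commutative $\K$-algebra. We prove the following statement, in which neither (i) nor the cocycle hypothesis appears.

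\begin{theorem}\label{theorem:main}
Suppose $Q[c_1^{-1}]$ is semisimple. If $L_1,\dots,L_r\subset M$ are pairwise disjoinable Lagrangians with $m_0(L_i)\neq0$ and $\HF^\ast(L_i,L_i)\neq0$ for all $i$, then
\begin{equation}r\leq\dim_\K Q[c_1^{-1}].\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{theorem:li}]
An odd element of a graded commutative $\K$-algebra generates an ideal of square zero, so it vanishes if the algebra is semisimple. Hence (ii) says that $\SH^0(M)\cong Q[c_1^{-1}]$ and that this algebra is semisimple. Now apply Theorem \ref{theorem:main}.
\end{proof}

The idea behind Theorem \ref{theorem:main} is that a \textit{character}, meaning a unital algebra homomorphism $\chi:Q\rightarrow\K$, is a linear functional on cohomology. It is therefore a homology class of $M$, and characters have intersection numbers. Each $L_i$ gives a character $\chi_i$ of $Q[c_1^{-1}]$ which factors through its closed-open map. We show that
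\begin{equation}\chi_i\cdot\chi_j=0\quad(i\neq j),\qquad\chi_i\cdot\chi_i\neq0,\end{equation}
so the $\chi_i$ are distinct. The first relation comes from one family of flat annuli and the Cauchy-Schwarz inequality. The second is a one-line computation in $Q$. No open-closed map, Hochschild homology, Cardy relation or spectral invariant is needed. The only duality we use is Poincar\'{e} duality on $M$, and the Floer cohomology of two different Lagrangians never occurs.\bigskip

Several ingredients have precedents. The first relation is a transposed form of the intersection criterion of Biran-Cornea (Section 2.4 of \cite{bc}), and corresponds to the case of the Cardy relation used by Li. Holomorphic annuli are applied to this question in \cite{bc1}, and to intersection numbers of cycles made of discs in \cite{tv}. For closed $M$, the second relation is the familiar fact that the primitive idempotents of a semisimple Frobenius algebra have non-zero norm. The use of a compactly supported power of $c_1$ comes from \cite{rs,li}. Our contribution is to run the argument on characters, which removes the open-closed map and all that has to be proved about it, and to show that the second relation survives on open manifolds, whose intersection form is degenerate.

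\subsection{Contents}

Section \ref{section:basic} sets up quantum cohomology and the closed-open map on $M$. Section \ref{section:intersection} proves the two relations and deduces Theorem \ref{theorem:main}. We take for granted the standard transversality, compactness, gluing and orientation theory of pseudoholomorphic curves \cite{ms,ps}. No result of \cite{li} is used.

\section{Basic structures}\label{section:basic}

\subsection{Curves in stable fillings}\label{section:curves}

A \textit{stable filling} $(M^\mathrm{in},\omega)$ of $(V,\xi)$ is a weak filling in the sense of \cite{mnw}, together with a contact form $\theta$ whose Reeb field $R$ spans the kernel of $\omega_V=\omega|_V$. Its completion is
\begin{equation}M=M^\mathrm{in}\cup\big([1,\infty)\times V\big),\qquad\omega=\omega_V+d\big((\rho-1)\theta\big)\textrm{ on the end},\end{equation}
where $\rho$ is the coordinate on $[1,\infty)$. By Theorem D of \cite{mnw}, the weak filling condition provides a complex structure on $\xi$ tamed by both $\omega_V$ and $d\theta$. Extend it to an almost complex structure $J_\infty$ on the end by $J_\infty\partial_\rho=R$. Then $J_\infty$ is tamed by $\omega$, and
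\begin{equation}\label{eq:convex}d\rho\circ J_\infty=-\theta,\qquad d\theta(X,J_\infty X)\geq0,\end{equation}
with equality only if the $\xi$-component of $X$ vanishes.

Our Lagrangians are compact, so Hamiltonian isotopies of them can be cut off. Choose $\rho_0>1$ so that the relatively compact open set $U=M\setminus\{\rho\geq\rho_0\}$ contains the finitely many Lagrangians and supports of isotopies under consideration. All almost complex structures below are tamed by $\omega$. Outside a compact subset of $U$ they equal $J_\infty$, and all Hamiltonians vanish.\bigskip

Let $S$ be a compact connected Riemann surface, possibly with boundary, from which finitely many boundary points have been removed. As in Section 8 of \cite{ps}, we equip it with strip-like ends, Lagrangian boundary conditions, a domain dependent almost complex structure, and a 1-form $K$ with values in Hamiltonians. A \textit{solution} is a map $u:S\rightarrow M$ which satisfies $(du-X_K)^{0,1}=0$ and the boundary conditions, and converges to Hamiltonian chords at the punctures. Its topological energy $E(u)=\int_S\big(u^\ast\omega-d(u^\ast K)\big)$ is a homotopy invariant, is additive under gluing, and is positive for non-constant Floer strips. We have
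\begin{equation}\label{eq:energy}\frac{1}{2}\int_S|du-X_K|^2\leq E(u)+C,\end{equation}
where $|X|^2=\omega(X,JX)$, and $C$ is the integral over $S$ of the maximum over $M$ of the absolute value of the curvature of $K$. All counts of solutions are signed and weighted by $q^{E(u)}$.

\begin{lemma}\label{lemma:confine}
Every non-constant solution has its image in $U$.
\end{lemma}
\begin{proof}
The boundary of $S$ and the limiting chords lie in $U$. So if $u$ leaves $U$, then $f=\rho\circ u$ attains a maximum $\geq\rho_0$ in the interior of $S$. Near any such maximum $u$ is $J_\infty$-holomorphic, and (\ref{eq:convex}) gives $(f_{ss}+f_{tt})\,ds\wedge dt=u^\ast d\theta\geq0$ in holomorphic coordinates. By the strong maximum principle $f$ is constant on $S$. Then $u^\ast d\theta=0$ and $u^\ast\theta=-df\circ j=0$, so all components of $du$ vanish.
\end{proof}

Thus transversality and compactness work as in a closed manifold. By monotonicity and orientability, non-constant spheres have Chern number at least 1 and non-constant discs have Maslov index at least 2. Discarding the bubbles of a Gromov limit therefore lowers the index by at least 2. Spheres lying between a marked point or a node and the rest of the curve are instead replaced by a chain of distinct simple spheres, which lowers the dimension by at least 2 as well (Chapter 6 of \cite{ms}). It follows that for generic data:
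\begin{itemize}
\item[($\ast$)] Moduli spaces of dimension at most 1 and bounded energy are compact, up to breaking of strips and degeneration of the domain. Those of negative dimension are empty.
\end{itemize}

\subsection{Quantum cohomology}

The dual space of $Q$ is $Q^\vee=H_\mathrm{even}(M;\K)$. For $x\in Q^\vee$ let $x^\sharp\in H_c^\mathrm{even}(M;\K)$ be its Poincar\'{e} dual, and let $\iota x\in Q$ be the image of $x^\sharp$ in ordinary cohomology. The intersection number of $x,y\in Q^\vee$ is
\begin{equation}x\cdot y=\int_Mx^\sharp\cup y^\sharp=y(\iota x)=x(\iota y).\end{equation}
Fix a generic almost complex structure $J$. By Lemma \ref{lemma:confine}, the non-constant $J$-spheres with three marked points define a class in the ordinary homology of $M^3$. With the Novikov weights included, it gives a symmetric trilinear form $G$ on $Q$. By definition, the quantum product is
\begin{equation}\label{eq:product}y(a\star b)=y(a\cup b)+G(a,b,\iota y),\qquad\textrm{that is,}\qquad a\star b=a\cup b+\iota\big(G(a,b,-)\big).\end{equation}

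\begin{lemma}\label{lemma:qh}
The class $c_1^{\star(n+1)}$ lies in the image of $\iota$. Moreover, for $a\in Q$ and $x,y\in Q^\vee$,
\begin{equation}\label{eq:symmetry}y(a\star\iota x)=x(a\star\iota y).\end{equation}
\end{lemma}
\begin{proof}
The image of $\iota$ is an ideal for the cup product, and by (\ref{eq:product}) the two products agree modulo this ideal. So $c_1^{\star(n+1)}$ is congruent to the cup power $c_1^{n+1}=0$. Both sides of (\ref{eq:symmetry}) equal $\int_Ma\cup x^\sharp\cup y^\sharp+G(a,\iota x,\iota y)$.
\end{proof}

\subsection{Closed-open maps}\label{section:CO}

For a Lagrangian $L$, let $\CF^\ast(L,L)$ be the Floer complex generated by the chords of a generic Hamiltonian. It is finite dimensional and $\mathbb{Z}/2$-graded. Let
\begin{equation}D=\Big(\big([0,\infty)\times\mathbb{R}/3\mathbb{Z}\big)\setminus\{(0,0)\}\Big)\cup\{o\},\end{equation}
where $o$ is the point at infinity. Conformally, $D$ is a disc with center $o$ and one boundary puncture, which we make an output. Let $B\subset D$ be the open half-disc of radius 1 about the puncture, in the flat coordinates $(s,t)$. We use data on $D$ for which the equation is the unperturbed $J$-holomorphic one outside $B$. Varying $K$ inside $B$ suffices to make all solutions regular, and to make evaluation at $o$ transverse to any given countable family of smooth maps.

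Represent $a\in H^\ast(M;\K)$ by a locally finite cycle $Z$. Counting the isolated solutions on $D$ with boundary on $L$ and $u(o)\in Z$ defines the closed-open map
\begin{equation}\CO_L:\QH^\ast(M)\rightarrow\HF^\ast(L,L).\end{equation}
It preserves parity. Up to continuation isomorphisms it does not depend on the choices made.

\begin{proposition}\label{proposition:CO}
The map $\CO_L$ is a homomorphism of unital algebras, and $\CO_L(c_1)=m_0(L)1_L$.
\end{proposition}

Both facts are standard, and the second is due to Auroux, Kontsevich and Seidel \cite{au}. See Propositions 1.1 and 1.2 of \cite{ns} for closed manifolds, and \cite{rs} for convex ones. Given Lemma \ref{lemma:confine} and ($\ast$), the same proofs apply to $M$. We recall them.

\begin{proof}
The unit $1_L$ is by definition the count of index 0 solutions on $D$, which is $\CO_L(1)$. Next, constrain two interior points of $D$ to cycles representing $a$ and $b$, and vary their distance in a 1-parameter family. At one end they collide on a possibly constant sphere, and the count is $\CO_L(a\star b)$. At the other end two copies of $D$ split off at the inputs of a triangle, and the count is $\CO_L(a)\CO_L(b)$. By ($\ast$) the two counts differ by a coboundary.

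For the second claim, the orientation of $L$ gives a nowhere vanishing section of $\Lambda_\mathbb{C}^nTM$ over $L$. The zero set $Z$ of a generic extension represents $c_1$ and misses $L$. Its intersection number with a disc bounded by $L$ is half the Maslov index. Move the point constrained to $Z$ from $o$ to the boundary point $p=(0,3/2)$. The resulting 1-dimensional moduli space consists of solutions of index 2, and the end at $o$ contributes $\CO_L(c_1)$. At the other end a bubble must form at $p$, because $Z\cap L=\emptyset$. For index reasons the limit is a solution $u$ of index 0, together with a Maslov index 2 disc through $u(p)$ which has a marked point on $Z$. (Spheres of Chern number 1 sweep out a set of codimension 2, and generically miss the points $u(p)$.) Each such configuration glues to one end. The solutions $u$ add up to $1_L$, the discs through $u(p)$ add up to $m_0(L)$, and each disc has intersection number 1 with $Z$.
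\end{proof}

\begin{definition}
A class $x\in Q^\vee$ is carried by $L$ if $x=\eta\circ\CO_L$ on $H^\ast(M;\K)$ for some linear functional $\eta$ on $\HF^\ast(L,L)$.
\end{definition}

If $\phi$ is a Hamiltonian diffeomorphism supported in $U$, then $L$ and $\phi(L)$ carry the same classes. Indeed, all the data can be transported by $\phi$, which acts trivially on $H^\ast(M;\K)$.

\section{Intersection numbers}\label{section:intersection}

\subsection{Disjoint Lagrangians}

\begin{proposition}\label{proposition:disjoint}
If $x_0,x_1\in Q^\vee$ are carried by disjoinable Lagrangians $L_0,L_1$, then $x_0\cdot x_1=0$.
\end{proposition}

\begin{proof}
We may assume that $L_0\cap L_1=\emptyset$. Choose data on $D$ for each $L_i$ as in Section \ref{section:CO}, with the same $J$. Write $x_i=\eta_i\circ\CO_{L_i}$, and lift $\eta_i$ to a functional on $\CF^\ast(L_i,L_i)$ vanishing on coboundaries. Then $\eta=\eta_0\otimes\eta_1$ vanishes on the coboundaries of the complex
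\begin{equation}\big(\CF^\ast(L_0,L_0)\otimes\CF^\ast(L_1,L_1),\delta\big).\end{equation}

For a locally finite chain $Z$ in $M\times M$, define an element $\Phi(Z)$ of this complex by counting the isolated pairs $(u_0,u_1)$ of solutions on $D$, with boundaries on $L_0$ and $L_1$, such that $(u_0(o),u_1(o))\in Z$. This is just the closed-open map of $L_0\times L_1$. By ($\ast$) we have $\Phi(\partial Z)=\pm\delta\Phi(Z)$, so $\eta(\Phi(Z))$ depends only on the homology class of a cycle $Z$. If $Z$ is the product of cycles representing $a$ and $b$, then $\eta(\Phi(Z))=x_0(a)x_1(b)$. No Koszul sign occurs, since both sides vanish unless $a$ and $b$ are even. Applying the K\"{u}nneth formula to the diagonal $\Delta$, we get
\begin{equation}\label{eq:diagonal}\eta\big(\Phi(\Delta)\big)=\big\langle\mathit{PD}[\Delta],x_0\times x_1\big\rangle=x_0\cdot x_1.\end{equation}

Now $\Phi(\Delta)$ counts pairs of discs joined at their centers, and we deform these to annuli. For $\ell,w\geq3$, let
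\begin{equation}S_{\ell,w}=\big([0,\ell]\times\mathbb{R}/w\mathbb{Z}\big)\setminus\{(0,0),(\ell,0)\},\end{equation}
with boundary conditions $L_0$ at $s=0$ and $L_1$ at $s=\ell$. Near $(0,0)$, copy the data for $L_0$ from the half-disc $B$. Near $(\ell,0)$, copy the data for $L_1$ by the holomorphic map $(s,t)\mapsto(\ell-s,-t)$. Everywhere else use the unperturbed $J$-holomorphic equation. Both punctures are outputs, and the constant $C$ in (\ref{eq:energy}) does not depend on $\ell$ or $w$.

We orient the determinant line of a solution in the usual way, by pinching the core circle and using the orientations for the two discs and the complex orientation at the node. Changing the trivialization over the core circle transfers a sphere from one disc to the other. This has no effect, since the determinant line of a sphere is complex oriented. The resulting signs agree with gluing at the node by construction. They are compatible with gluing strips, which takes place away from the core circle.

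Fix $N>0$. In the three steps below we consider only solutions with $E(u)\leq N$.\medskip

\noindent\textit{Step 1: for large $w$ there are no solutions on $S_{3,w}$.} Let $\varepsilon>0$ be the distance from $L_0$ to $L_1$ in the metric defined by $J$. For $1\leq t\leq w-1$, the path $s\mapsto u(s,t)$ joins $L_0$ to $L_1$, and the equation is unperturbed along it. By the Cauchy-Schwarz inequality and (\ref{eq:energy}),
\begin{equation}(w-2)\,\frac{\varepsilon^2}{3}\leq\int_1^{w-1}\!\!\int_0^3|\partial_su|^2\,ds\,dt\leq N+C.\end{equation}
This fails when $w$ is large.\medskip

\noindent\textit{Step 2: for large $\ell$, the solutions of index at most 0 on $S_{\ell,3}$ are regular, and they count $\Phi(\Delta)$ up to energy $N$.} As $\ell\rightarrow\infty$, the surface $S_{\ell,3}$ degenerates to two copies of $D$ joined at $o$. A sequence of solutions has a subsequence converging to a pair $(u_0,u_1)$, possibly with strips, bubbles, and a chain of spheres from $u_0(o)$ to $u_1(o)$. The pairs with $u_0(o)=u_1(o)$ form a manifold of dimension $\mathrm{ind}(u_0)+\mathrm{ind}(u_1)-2n$, which is the index of the glued annulus. Any strip, bubble or sphere in the limit lowers the dimension, as in Section \ref{section:curves}. So a sequence of index at most 0 has index 0, and its limit is one of the finitely many pairs of energy at most $N$ counted by $\Phi(\Delta)$.

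Conversely, such a pair is transversely cut out, and the equation is unperturbed near the node. We can therefore apply the gluing theorem of Chapter 10 of \cite{ms}. It is written there for spheres, but away from the node it uses only a right inverse of the linearized operator. It says that for all large $\ell$ the pair glues to a regular solution on $S_{\ell,3}$, and that any sequence converging to the pair eventually consists of these solutions. The energy is preserved, so the claim follows.\medskip

\noindent\textit{Step 3: interpolation.} Join the parameters $(3,w)$ and $(\ell,3)$ of Steps 1 and 2 by a line segment. Perturb $K$ in the two half-discs, away from the endpoints of the segment, so that the parametrized moduli spaces are regular. Let $h$ count their isolated points. By ($\ast$), the boundary of the 1-dimensional part consists of the solutions in Step 2, and of isolated points with a rigid strip attached at one of the two punctures. Since strips have positive energy, we obtain
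\begin{equation}\Phi(\Delta)=\pm\delta h+O(q^N),\end{equation}
where $O(q^N)$ is a combination of generators whose coefficients have $q$-adic valuation at least $N$.\medskip

Apply $\eta$ to this identity. By (\ref{eq:diagonal}), the valuation of $x_0\cdot x_1$ is at least $N+\nu$, where $\nu$ is the least valuation that $\eta$ takes on the finitely many generators. Since $\nu$ does not depend on $N$, and $N$ was arbitrary, $x_0\cdot x_1=0$.
\end{proof}

\subsection{Semisimplicity}

\begin{proposition}\label{proposition:self}
If $Q[c_1^{-1}]$ is semisimple, then $\chi\cdot\chi\neq0$ for every character $\chi$ of $Q$ with $\chi(c_1)\neq0$.
\end{proposition}
\begin{proof}
Since $Q$ is finite dimensional, $Q[c_1^{-1}]$ is a direct factor of $Q$. By assumption it is a product of copies of $\K$, and $\chi$ is the projection to one of them. The corresponding idempotent $e\in Q$ satisfies $\chi(e)=1$, and $e\star a=\chi(a)e$ for all $a\in Q$. By Lemma \ref{lemma:qh} we can write $c_1^{\star(n+1)}=\iota x$, and (\ref{eq:symmetry}) gives
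\begin{equation}0\neq\chi(c_1)^{n+1}=\chi(e\star\iota x)=x(e\star\iota\chi)=\chi(\iota\chi)\,x(e)=(\chi\cdot\chi)\,x(e).\end{equation}
This proves the claim.
\end{proof}

For example, let $M$ be the total space of $\mathcal{O}(-1)\rightarrow\mathbb{CP}^1$, with zero section $\Sigma$ of area $A$. Then $c_1\star c_1=-q^Ac_1$, and the two characters are $[pt]$ and $[pt]-q^A[\Sigma]$. The first kills $c_1$ and has self-intersection $0$. The second has self-intersection $-q^{2A}$.

\subsection{Proof of Theorem \ref{theorem:main}}

Write $Q[c_1^{-1}]\cong\K^d$. This algebra has exactly $d$ characters. By Proposition \ref{proposition:CO} and our hypotheses, $\CO_{L_i}(Q)$ is a non-zero unital algebra in which the image of $c_1$ is a non-zero scalar. It is thus a non-zero quotient of $\K^d$, and so it has a character. Composing with $\CO_{L_i}$ gives a character $\chi_i$ of $Q$ which factors through $Q[c_1^{-1}]$. Extending the character of $\CO_{L_i}(Q)$ linearly to $\HF^\ast(L_i,L_i)$, by zero on the odd part, shows that $\chi_i$ is carried by $L_i$.

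For $i\neq j$ we have $\chi_i\cdot\chi_j=0$ by Proposition \ref{proposition:disjoint}, whereas $\chi_i\cdot\chi_i\neq0$ by Proposition \ref{proposition:self}. Hence $\chi_1,\dots,\chi_r$ are distinct, and $r\leq d$.\qed

\subsection{Remark on the closed case}

If $M$ is closed and monotone, then $\iota$ is surjective, and the unit can replace $c_1^{\star(n+1)}$ in the proof of Proposition \ref{proposition:self}. When $Q$ is semisimple, the same argument then gives $r\leq\dim_\K Q$ with no condition on $m_0(L_i)$. This is the closed bound recalled in the introduction.

\begin{thebibliography}{99}
\small
\bibitem{afooo}M. Abouzaid, K. Fukaya, Y.-G. Oh, H. Ohta and K. Ono, \textit{Quantum cohomology and split generation in Lagrangian Floer theory}, arXiv:2606.12257.
\bibitem{au}D. Auroux, \textit{Mirror symmetry and T-duality in the complement of an anticanonical divisor}, J. G\"{o}kova Geom. Topol. 1 (2007), 51--91.
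\bibitem{bc}P. Biran and O. Cornea, \textit{Rigidity and uniruling for Lagrangian submanifolds}, Geom. Topol. 13 (2009), 2881--2989.
\bibitem{bc1}P. Biran and O. Cornea, \textit{Lagrangian quantum homology}, arXiv:0808.3989.
\bibitem{ep}M. Entov and L. Polterovich, \textit{Rigid subsets of symplectic manifolds}, Compos. Math. 145 (2009), 773--826.
\bibitem{li}Y. Li, \textit{Disjoinable Lagrangian tori and semisimple symplectic cohomology}, Algebr. Geom. Topol. 20 (2020), 2269--2335; arXiv:1605.04700.
\bibitem{mnw}P. Massot, K. Niederkr\"{u}ger and C. Wendl, \textit{Weak and strong fillability of higher dimensional contact manifolds}, Invent. Math. 192 (2013), 287--373.
\bibitem{ms}D. McDuff and D. Salamon, \textit{J-holomorphic curves and symplectic topology}, AMS Colloquium Publications 52, 2004.
\bibitem{rs}A. Ritter and I. Smith, \textit{The monotone wrapped Fukaya category and the open-closed string map}, Selecta Math. 23 (2017), 533--642.
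\bibitem{ps}P. Seidel, \textit{Fukaya categories and Picard-Lefschetz theory}, European Math. Soc., Z\"{u}rich, 2008.
\bibitem{ns}N. Sheridan, \textit{On the Fukaya category of a Fano hypersurface in projective space}, Publ. Math. IH\'{E}S 124 (2016), 165--317; arXiv:1306.4143.
\bibitem{tv}D. Tonkonog and R. Vianna, \textit{Low-area Floer theory and non-displaceability}, J. Symplectic Geom. 16 (2018), 1409--1454.
\end{thebibliography}
\end{document}
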